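\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cant}{2^{\N}}

\begin{document}

\title{Dichotomies for equivalence relations recognized by tree automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Borel equivalence relation recognized by a finite automaton on infinite trees is essentially countable unless it contains $\EE_1$ or $\EE_3$. If it does not contain $\EE_3$, then every homomorphism into it from a strongly ergodic action is trivial. In particular, no tree automaton recognizes a universal countable Borel equivalence relation. We also show that essential countability cannot be improved to essential hyperfiniteness.
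\end{abstract}

\maketitle

\section{Introduction}

This paper is about the place of finite automata in the theory of Borel equivalence relations. Carton, Finkel and Lecomte \cite{CFL} proved that the topology generated by the $\om$-regular languages is Polish, and that the B\"uchi and Muller topologies on infinite trees are not. Their model was the Gandy--Harrington topology, which underlies the dichotomy theorems of \cite{HKL,KST}, and their stated goal was to obtain automatic versions of such theorems. We prove dichotomies of this kind for equivalence relations on trees, where no such Polish topology is available. They say more than is true of Borel equivalence relations in general.

Let $T_\Sigma^\om$ be the space of infinite binary trees labelled in a finite alphabet $\Sigma$. A binary relation on $T_\Sigma^\om$ is \emph{regular} if it is accepted by a Muller tree automaton reading pairs of trees or, equivalently, if it is definable in monadic second-order logic. Regular equivalence relations are the equality relations of $\om$-tree-automatic structures. Earlier work mostly concerns cardinality. A regular set of trees is countable or has the size of the continuum \cite{Niw}, also in the presence of parameters \cite{BKR}, and the same holds for the set of classes of an $\om$-regular equivalence relation on words \cite{KRB}. The non-smoothness of eventual equality was used in \cite{HKMN} to find an $\om$-automatic structure with no injective presentation. A large family of $\om$-regular orbit relations is given in \cite{Bar2}.

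Recall that a Borel equivalence relation is \emph{essentially countable} if it is Borel reducible to a Borel equivalence relation with countable classes. We use the following standard relations.
\begin{itemize}
\item $\EE_0$ is eventual equality on $\Cant$.
\item $\EE_1$ is eventual equality on $(\Cant)^\N$.
\item $\EE_3$ is the relation on $(\Cant)^\N$ given by $\forall j\ \ \alpha_j\,\EE_0\,\beta_j$.
\end{itemize}
Neither $\EE_1$ nor $\EE_3$ is essentially countable. The first is the only obstruction to essential countability among countable unions of smooth relations \cite{KL,dRM}. The second is the only obstruction among Borel orbit relations of closed subgroups of $S_\infty$ with an invariant metric \cite{HK}. In general the two together do not suffice: the relation $\EE_2$ of equality modulo the summable ideal contains neither, and it is not essentially countable. Our main result is that they do suffice for automata.

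\begin{thm}\label{main}
Let $E$ be a regular Borel equivalence relation on $T_\Sigma^\om$. Then exactly one of the following holds:
\begin{enumerate}
\item $E$ is essentially countable,
\item there is a continuous embedding of $\EE_1$ or of $\EE_3$ into $E$.
\end{enumerate}
\end{thm}

Both obstructions are themselves regular. The hypothesis covers all equivalence relations definable in weak monadic second-order logic, and it puts no restriction on the acceptance condition of the automaton. Our second result restricts the relations that do not contain $\EE_3$, which include the essentially countable ones.

\begin{thm}\label{erg}
Let $E$ be a regular Borel equivalence relation on $T_\Sigma^\om$ into which $\EE_3$ does not continuously embed. Let a countable group $\Gamma$ act on a standard probability space $(Y,\mu)$ in a Borel, measure-preserving and strongly ergodic way. If $f:Y\to T_\Sigma^\om$ is Borel and $f(\gamma y)\,E\,f(y)$ for all $\gamma$ and $y$, then $f$ maps a conull set into a single $E$-class.
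\end{thm}

It follows that no regular equivalence relation is Borel bireducible with $\EE_2$, or with a universal countable, universal treeable countable, or universal $K_\sigma$ equivalence relation. Hyperfinite relations satisfy the conclusion of Theorem~\ref{erg}, so one might expect that every countable regular Borel equivalence relation is hyperfinite. This is false.

\begin{thm}\label{ex}
There is an equivalence relation on some $T_\Sigma^\om$ which is accepted by a B\"uchi tree automaton and is induced by a free, continuous, probability-measure-preserving action of a countable non-amenable group. It is neither hyperfinite nor treeable.
\end{thm}

The proofs of Theorems~\ref{main} and~\ref{erg} attach to $E$ finitely many Borel equivalence relations on pieces of trees, and apply the classical dichotomies to these. The combination of Ramsey factorizations with the transitivity of $E$ comes from \cite{KRB}. The proof of Theorem~\ref{ex} represents tree automorphisms by their portraits, whose recognition by automata is studied in \cite{PS,BN}. It needs a non-amenable contracting self-similar group. The existence of such a group is the subject of a question of Nekrashevych \cite[Problem 11.4]{Bar1}. We give a complete construction, as a tool and without any claim of priority.

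\section{Background}

We refer to \cite{PP} for automata, and to \cite{Kec,Gao,Kan} for descriptive set theory.

\subsection{Theoretical computer science}

The \emph{nodes} are the finite words over $\{l,r\}$, the root is $\lambda$, and the \emph{branches} are the infinite words over $\{l,r\}$. The subtree of a tree $x$ at the node $v$ is denoted $x_v$. A \emph{front} is a finite set of nodes, different from the root, which contains exactly one node of each branch.

A \emph{context of shape $v$} is a labelling of the nodes that do not extend $v$. Thus it is a tree with a hole at $v$. We assume that $v\neq\lambda$, unless we say that the context may be empty. The contexts form a Polish space, the disjoint sum over $v$ of compact spaces. Filling the hole of $p$ with a context $q$ gives a context $pq$, and filling it with a tree $z$ gives a tree $pz$. An infinite product $p_0p_1\cdots$ is a tree. We call it a factorization \emph{along} the branch obtained by concatenating the shapes. If $v$ is a strict prefix of $w$, then $x[v,w)$ is the context obtained from $x_v$ by making a hole at the position of $w$.

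The next lemma is a tree form of Arnold's syntactic congruence \cite{Arn}. We use this congruence because its classes are Borel, while the languages accepted from the states of an automaton need not be.

\begin{lem}\label{types}
Let $L$ be a regular Borel set of trees. One can assign a \emph{type} to each tree, and a \emph{type} $h(p)$ in a finite semigroup $M$ to each context $p$, so that both maps are Borel with finite range, and
\begin{enumerate}
\item $h(pq)=h(p)h(q)$,
\item whether $p_0p_1\cdots\in L$ depends only on the sequence $(h(p_i))_i$,
\item whether $pz\in L$ depends only on $h(p)$ and $z$,
\item replacing a subtree by a tree of the same type changes neither the membership of a tree in $L$ nor the type of a context.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a parity automaton for $L$. Call two trees \emph{similar} if they are accepted from the same states. To a context associate the set of triples $(q,q',n)$ for which it has a run from $q$ at the root to $q'$ at the hole, accepting on the branches that avoid the hole, with greatest priority $n$ on the path to the hole. Call two contexts \emph{similar} if these sets agree. There are finitely many similarity classes. Acceptance is unchanged when the subtrees on an antichain, or the factors of a product, are replaced by similar ones.

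Consider the sets
\[
\{z\mid x[A\leftarrow z]\in L\},\qquad \{p\mid cpz\in L\},\qquad \{p\mid c(pc')^\om\in L\}.
\]
Here $x[A\leftarrow z]$ is the result of putting $z$ at all the nodes of an antichain $A$ in a tree $x$, and $c,c'$ are possibly empty contexts. Each of these sets is Borel, as a continuous preimage of $L$. Each is a union of similarity classes, so there are finitely many of them. Two trees, or two contexts, have the same type if they belong to the same such sets. The form of the sets shows that having the same type is a congruence on contexts, and gives (1), (3) and (4).

For (2), assume that $h(p_i)=h(q_i)$ for all $i$. By Ramsey's theorem, we may group the factors of the two products in the same way so that the $p_i$, for $i\geq1$, are all similar, and so are the $q_i$. Then the trees $p_0p_1p_2\cdots$, $p_0p_1^\om$, $q_0p_1^\om$, $q_0q_1^\om$ and $q_0q_1q_2\cdots$ are all in $L$ or all outside $L$.
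\end{proof}

In Sections~\ref{secmain} and~\ref{secerg}, $E$ is a regular Borel equivalence relation on $T:=T_\Sigma^\om$. We apply the lemma to $E$, viewed as a set of trees over $\Sigma\times\Sigma$. Thus $h(u,u')$ is defined whenever $u,u'$ are contexts over $\Sigma$ of the same shape. We put $\delta(u):=h(u,u)$, and we denote by $\tau(z)$ the type of $(z,z)$. A sequence of elements of $M$ is \emph{accepting} if the corresponding products are in $E$. We write such sequences as infinite products, and their factors can be regrouped freely. If $a=\delta(c)$, we set
\[
z\,E_a\,z'\iff cz\,E\,cz'.
\]
This is a Borel equivalence relation, and it depends only on $a$.

\subsection{Descriptive set theory}

A \emph{reduction} of $E$ to $F$ is a map $f$ such that $x\,E\,y\iff f(x)\,F\,f(y)$, and an \emph{embedding} is an injective reduction. A Borel equivalence relation is \emph{smooth} if it is Borel reducible to equality on $\Cant$. We use the three classical dichotomies below, from \cite{Sil}, \cite{HKL} and \cite{KST} respectively.

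\begin{thm}\label{class}
Let $Z$ be a Borel subset of a Polish space, $F$ a Borel equivalence relation on $Z$, and $G$ a Borel graph on $Z$.
\begin{enumerate}
\item If $F$ has uncountably many classes, then there is a continuous $g:\Cant\to Z$ taking distinct points to inequivalent points.
\item If $F$ is not smooth, then $\EE_0$ continuously embeds into $F$.
\item If $G$ has no Borel colouring with countably many colours, then there is a continuous homomorphism from $\mathbb{G}_0$ to $G$.
\end{enumerate}
\end{thm}

Here $\mathbb{G}_0$ is a graph on $\Cant$ whose connected components are the $\EE_0$-classes, and whose independent Borel sets are meager.

Let $F$ be an equivalence relation on $Z$. A set $A\subseteq Z\times Y$ is \emph{invariant} if its section $A_z$ depends only on the $F$-class of $z$. We say that a property of $A$ is \emph{hereditary} if it passes to subsets. The properties that we use below assert that there is no configuration satisfying some analytic conditions together with countably many conditions of membership in $A$. Such properties are hereditary and ${\bf\Pi}^1_1$ on ${\bf\Sigma}^1_1$.

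\begin{lem}\label{hull}
Let $Z,Y$ be standard Borel spaces and $F$ an analytic equivalence relation on $Z$. Let $A\subseteq Z\times Y$ be an invariant analytic set with countable sections, having a hereditary property which is ${\bf\Pi}^1_1$ on ${\bf\Sigma}^1_1$. Then $A$ is contained in an invariant Borel set with countable sections having the same property.
\end{lem}

\begin{proof}
By the first reflection theorem \cite[35.10]{Kec} and \cite[35.13]{Kec}, there is a Borel set $B\supseteq A$ with countable sections having the property. The saturation of the complement of $B$ is analytic, invariant and disjoint from $A$. By \cite[14.14]{Kec}, an invariant Borel set separates $A$ from it.
\end{proof}

The following criterion is a variant of a lemma of Kechris (see \cite[Chapter 7]{Kan}).

\begin{lem}\label{crit}
Let $F$ be a Borel equivalence relation on a Polish space $Z$, let $Y$ be a standard Borel space, and let $N:Y\to\N$ be Borel. Assume that $A\subseteq Z\times Y$ is an invariant analytic set with nonempty countable sections, and that each $y\in Y$ lies in the sections of at most $N(y)$ classes. Then $F$ is essentially countable.
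\end{lem}

\begin{proof}
By Lemma~\ref{hull}, we may assume that $A$ is Borel. The Lusin--Novikov theorem gives a Borel uniformization $f$ of $A$. It takes countably many values on each class, and each fibre of $f$ meets finitely many classes.

Join $z$ and $z'$ if $f(z)=f(z')$ and $\neg\,z\,F\,z'$. Suppose that $\theta$ is a continuous homomorphism from $\mathbb{G}_0$ to this graph. Then $f\circ\theta$ is $\EE_0$-invariant, hence constant on a comeager set. This set is covered by the preimages of finitely many $F$-classes, and these are $\mathbb{G}_0$-independent, which is absurd. So the graph has a Borel colouring $c:Z\to\N$. The map $g:=(f,c)$ takes countably many values on each class, and $g(z)=g(z')$ implies $z\,F\,z'$.

The relation $R:=\{(g(z),g(z'))\mid z\,F\,z'\}$ is analytic and symmetric, with countable sections. It has the property that no finite $R$-path joins $g(z)$ to $g(z')$ unless $z\,F\,z'$. Lemma~\ref{hull}, applied with the equality relation, gives a Borel set $B\supseteq R$ with countable sections and the same property. Then $B\cap B^{-1}$ generates a countable Borel equivalence relation, to which $g$ reduces $F$.
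\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We first define two equivalence relations on contexts, and show that any serious complexity in them produces $\EE_1$ or $\EE_3$. When this does not happen, we attach countably many invariants to each $E$-class along any given branch. We then show that finitely many branches, determined by the class, need to be considered.

\subsection{Twins}

A pair $(s,e)$ of values of $\delta$ is \emph{linked} if $se=s$ and $ee=e$. By Ramsey's theorem, every tree has, along every branch, a factorization $du_0u_1\cdots$ with $\delta(d)=s$ and $\delta(u_i)=e$ for all $i$, for some linked pair $(s,e)$.

Fix a linked pair $(s,e)$. Let $C_e:=\{u\mid\delta(u)=e\}$, which is Borel and closed under products. Fix a context $c$ with $\delta(c)=s$, and a context $o\in C_e$.

\begin{defi}
Let $u,u'\in C_e$ have the same shape, and let $t:=h(u,u')$.
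\begin{enumerate}
\item They are \emph{weak twins}, written $u\approx u'$, if $cuo^\om\,E\,cu'o^\om$, i.e., if $ste^\om$ is accepting.
\item They are \emph{twins}, written $u\sim u'$, if $c(uo)^\om\,E\,c(u'o)^\om$, i.e., if $s(te)^\om$ is accepting.
\end{enumerate}
\end{defi}

These are Borel equivalence relations on $C_e$, and whether they hold depends only on $ete$. Choose $n_0\geq1$ such that $t^{n_0}$ is idempotent for each $t\in M$, and put $\widehat u:=(ouo)^{n_0}$.

\begin{lem}\label{twin}
In the following statements all contexts are in $C_e$, and each primed context has the shape of the unprimed one.
\begin{enumerate}
\item We have $u\sim u'\iff uw\sim u'w$. If $u\sim u'$, then $w\sim w'\iff uw\sim u'w'$.
\item Twins are weak twins.
\item If $u_i\sim u'_i$ for all $i$, then $(u_0u_1\cdots)\,E_s\,(u'_0u'_1\cdots)$.
\item If $(\widehat{u_0}\widehat{u_1}\cdots)\,E_s\,(\widehat{u'_0}\widehat{u'_1}\cdots)$, then $u_i\sim u'_i$ for all but finitely many $i$.
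\end{enumerate}
\end{lem}

\begin{proof}
(1) Note that $e\,h(uw,u'w)\,e=e\,h(u,u')\,e$ and $e\,h(u'w,u'w')\,e=e\,h(w,w')\,e$, and use transitivity.

(2) If $u\sim u'$, then $c(uo)^\om$ is $E$-equivalent to both $cuo(u'o)^\om$ and $cu'o(u'o)^\om$. The pair formed by the last two trees has type $s\,h(u,u')\,e^\om$.

(3) By (1) and Ramsey's theorem, we may regroup so that $h(u_i,u_i')$ is a constant $t$ for $i\geq1$. Replace $u_i$ by $u_i'$ for all even $i\geq2$, then for all odd $i$, and finally for $i=0$. The first two steps have type $s(te)^\om$, and the last one is allowed by (2).

(4) Otherwise there are an infinite set $I$ and a type $t$ such that $h(u_i,u_i')=t$ and $u_i\not\sim u_i'$ for $i\in I$. The type $f:=(ete)^{n_0}$ of $(\widehat{u_i},\widehat{u_i'})$, for $i\in I$, satisfies $ff=fe=ef=f$. After the factor of index $i$, for each $i\in I$, make the following insertions.
\begin{itemize}
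\item Insert $\widehat{u_i}$ in the first product, obtaining $x$.
\item Insert $\widehat{u_i}$ in the second product, obtaining $y$.
\item Insert $\widehat{u_i'}$ in the second product, obtaining $y'$.
\end{itemize}
Since $fe=ff=f$, the pairs $(x,y)$ and $(x,y')$ have the same sequence of types as the original pair. Hence $y\,E_s\,x\,E_s\,y'$. But $(cy,cy')$ has type $sf^\om=s(te)^\om$, which is not accepting.
\end{proof}

\begin{prop}\label{emb}
\begin{enumerate}
\item If $\sim$ is not smooth, then $\EE_3$ continuously embeds into $E$.
\item If some $\approx$-class contains uncountably many $\sim$-classes, then $\EE_1$ continuously embeds into $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g:\Cant\to C_e$ be a continuous embedding of $\EE_0$ into $\sim$. The shape of $g(\alpha)$ is continuous and $\EE_0$-invariant, so it is constant. Let $(j_i)_i$ be a sequence in which each integer occurs infinitely often. The map
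\[
(\alpha_j)_j\mapsto c\,\widehat{g(\alpha_{j_0})}\,\widehat{g(\alpha_{j_1})}\cdots
\]
is continuous and injective. If $\alpha_j\,\EE_0\,\beta_j$ for all $j$, then the images are $E$-equivalent by Lemma~\ref{twin}(1) and~(3). Otherwise they are inequivalent by Lemma~\ref{twin}(4).

(2) Silver's theorem gives a continuous map $g$ from $\Cant$ into one $\approx$-class, taking distinct points to contexts which are not twins. Consider the continuous injection
\[
(\alpha_i)_i\mapsto c\,\widehat{g(\alpha_0)}\,\widehat{g(\alpha_1)}\cdots.
\]
If $\alpha_i=\beta_i$ for almost all $i$, then we pass from one image to the other by finitely many replacements of a factor with a weak twin, so the images are equivalent. Otherwise they are inequivalent by Lemma~\ref{twin}(4).
\end{proof}

\subsection{Invariants along a branch}

We keep the linked pair $(s,e)$. Let $W_e:=C_e^\N$. For $\bar u\in W_e$, put $\bar u^n:=u_0\cdots u_n$ and $\Pi\bar u:=u_0u_1\cdots$. The \emph{branch of $\bar u$} is the branch along which this product is taken. We set
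\[
\bar u\preceq\bar u'\iff\forall n\ \exists m\ \exists w\in C_e\quad \bar u^nw\sim\bar u'^{\,m}.
\]
By Lemma~\ref{twin}(1), this is an analytic preorder. Let $\simeq$ be the associated equivalence relation. The following properties are immediate from the definition and Lemma~\ref{twin}(1).
\begin{itemize}
\item[(S1)] Grouping consecutive factors does not change the $\simeq$-class.
\item[(S2)] If $u_0\sim u_0'$ and $(u_i)_{i\geq1}\simeq(u'_i)_{i\geq1}$, then $\bar u\simeq\bar u'$.
\item[(S3)] If $\bar u\simeq\bar u'$ and both $u_0$ and $u_0'$ begin with a context $q$, then the relation still holds after replacing this $q$, in both, by any $q'$ with $\delta(q')=\delta(q)$.
\end{itemize}

\begin{lem}\label{psi}
Assume that $\sim$ is smooth. Then there is a Borel map $\Psi_{s,e}:W_e\to\Cant$ such that
\[
\bar u\simeq\bar u'\ \Longrightarrow\ \Psi_{s,e}(\bar u)=\Psi_{s,e}(\bar u')\ \Longrightarrow\ \Pi\bar u\;E_s\;\Pi\bar u'.
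\]
\end{lem}

\begin{proof}
We first check that $\bar u\simeq\bar u'$ implies $\Pi\bar u\,E_s\,\Pi\bar u'$. Start with $w_0:=u_0$, and use $\bar u\preceq\bar u'$ and $\bar u'\preceq\bar u$ alternately. This gives $\bar w\in W_e$ such that $\bar w^j\sim\bar u^{m_j}$ for even $j$, and $\bar w^j\sim\bar u'^{\,m_j}$ for odd $j$. By Lemma~\ref{twin}(1), $w_{j+1}w_{j+2}\sim u_{m_j+1}\cdots u_{m_{j+2}}$ for even $j$. So $\Pi\bar w\,E_s\,\Pi\bar u$ by Lemma~\ref{twin}(3). In the same way, $\Pi\bar w\,E_s\,\Pi\bar u'$.

Let $\varphi$ be a Borel reduction of $\sim$ to equality, of the form $\varphi(p)=(\text{shape of }p,\varphi_0(p))$ with $\varphi_0(p)\in\Cant$. Put
\[
P:=\{(\bar u,\varphi(p))\mid \bar u\in W_e,\ p\in C_e,\ \exists m\ \exists w\in C_e\ \ pw\sim\bar u^m\}.
\]
This set is analytic and $\simeq$-invariant. Moreover, $\bar u\preceq\bar u'$ if and only if $\varphi(\bar u^n)\in P_{\bar u'}$ for all $n$. We claim that $P$ has the following properties.
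\begin{itemize}
\item[(a)] Each section contains at most $|M|$ elements with a given first coordinate.
\item[(b)] If $\varphi(\bar u^n)\in P_{\bar u'}$ and $\varphi(\bar u'^{\,n})\in P_{\bar u}$ for all $n$, then $\Pi\bar u\,E_s\,\Pi\bar u'$.
\end{itemize}
We have just proved (b). For (a), let $p,p'$ have the same shape $v$, with $\varphi(p),\varphi(p')\in P_{\bar u}$, and choose $w,m$ with $pw\sim\bar u^m$. Let $q:=(\Pi\bar u)[\lambda,v)$. If $h(p,q)=h(p',q)$, then $h(p'w,\bar u^m)=h(pw,\bar u^m)$. Hence $p'w\sim\bar u^m\sim pw$, and $p\sim p'$. This proves (a).

Lemma~\ref{hull} gives a $\simeq$-invariant Borel set $B\supseteq P$ satisfying (a) and (b). The section $B_{\bar u}$ is a sequence of finite subsets of $\Cant$, indexed by the nodes. By the Lusin--Novikov theorem, it has a canonical code $\Psi_{s,e}(\bar u)$ which is Borel in $\bar u$. As $\varphi(\bar u^n)\in P_{\bar u}\subseteq B_{\bar u}$ for all $n$, property (b) gives the second implication.
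\end{proof}

We next need a way of recognizing $\simeq$ when two sequences are cut at different places. For a context $p$, let
\[
\Theta(p):=\{(h(p,w),\delta(w))\mid w\text{ has the shape of }p\}.
\]
Then $\Theta$ is a morphism into the finite semigroup of subsets of $M\times M$. Call an idempotent $\varepsilon\in M$ \emph{admissible} if $h(d',d)\varepsilon^\om$ is accepting for some contexts $d',d$ with $\delta(d)=s$. We say that $\bar u\in W_e$ is \emph{$\varepsilon$-aligned} with a tree $x$ if $x=p_0p_1\cdots$, where $p_i$ has the shape of $u_i$, $h(p_i,u_i)=\varepsilon$ for all $i$, and the $\Theta(p_i)$ are all equal to one idempotent. Ramsey's theorem gives the following.
\begin{itemize}
\item[(R)] Assume that $x\,E\,d\,\Pi\bar u$, where $\delta(d)=s$ and $\bar u\in W_e$. After grouping the factors of $\bar u$, the sequence $(u_i)_{i\geq1}$ is $\varepsilon$-aligned with $x_k$ for some admissible $\varepsilon$, where $k$ is the shape of $du_0$.
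\end{itemize}

\begin{lem}\label{align}
Let $\varepsilon$ be admissible. If $\bar u,\bar u'\in W_e$ have the same branch and are both $\varepsilon$-aligned with $x$, then $\bar u\simeq\bar u'$.
\end{lem}

\begin{proof}
Let $x=p_0p_1\cdots=p_0'p_1'\cdots$ be the two factorizations, and fix $n$. For $m$ large enough, we can write $p:=p_0'\cdots p_m'=p_0\cdots p_np_{n+1}p^*$ for some context $p^*$. Then
\[
\Theta(p_{n+1}p^*)=\Theta(p_0\cdots p_{n+1}p^*)=\Theta(p)\ni(\varepsilon,e).
\]
So there is $w\in C_e$ with $h(p_{n+1}p^*,w)=\varepsilon$. The contexts $q:=\bar u^nw$ and $q':=\bar u'^{\,m}$ are in $C_e$, and $h(p,q)=h(p,q')=\varepsilon$. If $d',d$ witness that $\varepsilon$ is admissible, then
\[
d(qq)^\om\;E\;d'p^\om\;E\;d(q'q)^\om .
\]
Thus $s(h(q,q')e)^\om$ is accepting, i.e., $q\sim q'$. This shows that $\bar u\preceq\bar u'$, and the situation is symmetric.
\end{proof}

\begin{lem}\label{count}
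Assume that each $\approx$-class contains countably many $\sim$-classes. Fix a tree $x$, a node $v\neq\lambda$ and a branch $\beta$. Consider the sequences $\bar u\in W_e$ with branch $\beta$ such that $x\,E\,d\,\Pi\bar u$ for some $d$ of shape $v$ with $\delta(d)=s$. They fall into countably many $\simeq$-classes.
\end{lem}

\begin{proof}
By (S1), we may assume that each such sequence is grouped as in (R). It is enough to consider those with given values of $k$, of $\varepsilon$ and of $h(x[v,k),u_0)$. Let $\bar u,\bar u'$ be two of them. Lemma~\ref{align} gives $(u_i)_{i\geq1}\simeq(u_i')_{i\geq1}$. Moreover, $x$ is equivalent to $du_0u_1u_2\cdots$, hence also to $du_0'u_1u_2\cdots$, since the two pairs have the same sequence of types. Therefore $u_0\approx u_0'$. So the first factors lie in countably many $\sim$-classes, and we conclude by (S2).
\end{proof}

\subsection{Fronts and recurrent nodes}

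We say that an $E$-class \emph{contains $z$ at $v$} if one of its elements has the subtree $z$ at $v$.

\begin{lem}\label{front}
For each front $\Phi$ there is $N_\Phi\in\N$ such that, for all trees $(z^v)_{v\in\Phi}$, at most $N_\Phi$ classes contain $z^v$ at $v$ for every $v\in\Phi$.
\end{lem}

\begin{proof}
In such a class choose a tree $x$, and trees $y^v$ having the subtree $z^v$ at $v$. Record the labels of $x$ at the strict prefixes of the nodes of $\Phi$ and, for each $v\in\Phi$, the types $\tau(x_v)$ and $h(x[\lambda,v),y^v[\lambda,v))$. The number of possible records is bounded in terms of $\Phi$. We show that the record determines the class.

Suppose that $x'$ and $(y'^{\,v})_v$ give the same record. From $x'\,E\,y'^{\,v}$ and Lemma~\ref{types}(3), we get $x[\lambda,v)x'_v\;E\;y^v\;E\;x$. So replacing $x_v$ by $x'_v$ in $x$, for a single $v\in\Phi$, preserves the class. By Lemma~\ref{types}(4), this remains true after the replacement has been made at other nodes of $\Phi$, because $\tau(x_w)=\tau(x'_w)$ for $w\in\Phi$. Making the replacements one after the other, we get $x\,E\,x'$.
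\end{proof}

The \emph{profile} of $x$ at a node $v\neq\lambda$ is the pair $(\delta(x[\lambda,v)),\tau(x_v))$. A profile is \emph{recurrent} if some tree has this profile at all the nodes of an infinite antichain. As there are finitely many profiles, no tree has an infinite antichain of nodes with non-recurrent profiles.

\begin{lem}\label{rec}
Assume that neither $\EE_1$ nor $\EE_3$ continuously embeds into $E$, and let $(a,\sigma)$ be a recurrent profile. There is a Borel map $g_{a,\sigma}:\tau^{-1}(\sigma)\to\Cant$ which takes countably many values on each $E_a$-class, and such that $g_{a,\sigma}(z)=g_{a,\sigma}(z')$ implies $z\,E_a\,z'$.
\end{lem}

\begin{proof}
Let $x$ have the profile $(a,\sigma)$ on an infinite antichain $A$. By K\"onig's lemma, there is a branch $b$ each node of which has infinitely many extensions in $A$. No element of $A$ is on $b$. Factorize $x=du_0u_1\cdots$ along $b$, with a linked pair $(s,e)$. Some $w\in A$ lies, together with all its extensions, in the part of $x$ covered by one factor $u_i$.

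For $z$ with $\tau(z)=\sigma$, let $U(z)$ be obtained from $u_i$ by putting $z$ at the position of $w$. By Lemma~\ref{types}(4), $U(z)\in C_e$. The pair $(x[\lambda,w)z,x[\lambda,w)z')$ has type $s\,h(U(z),U(z'))\,e^\om$. Hence
\[
z\,E_a\,z'\iff U(z)\approx U(z').
\]
By Proposition~\ref{emb}, $\sim$ is smooth and has countable index in $\approx$. It remains to compose $U$ with a Borel reduction of $\sim$ to equality.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two alternatives are exclusive, since $\EE_1$ and $\EE_3$ are not essentially countable \cite{KL,HK}. Assume that (2) fails. By Proposition~\ref{emb}, Lemmas~\ref{psi} and~\ref{count} apply to every linked pair.

We define two kinds of \emph{marks} at a node $v\neq\lambda$. In both, $\xi\in\Cant$.
\begin{itemize}
\item If $(a,\sigma)$ is recurrent, then $x$ \emph{carries} the mark $(v,a,\sigma,\xi)$ if some $y\,E\,x$ has the profile $(a,\sigma)$ at $v$ and $g_{a,\sigma}(y_v)=\xi$.
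\item If $(s,e)$ is linked and $\beta$ is a branch, then $x$ \emph{carries} the mark $(v,\beta,s,e,\xi)$ if $x\,E\,d\,\Pi\bar u$, where $d$ has shape $v$, $\delta(d)=s$, $\bar u\in W_e$ has branch $\beta$, and $\Psi_{s,e}(\bar u)=\xi$. We say that this mark \emph{follows} the branch $v\beta$.
\end{itemize}
Let $A^1$ and $A^2$ be the sets of pairs $(x,\eta)$ such that $x$ carries $\eta$, for marks $\eta$ of the first and of the second kind. They are invariant and analytic.

Let $y$ and $y'$ be the trees witnessing that two classes carry the same mark at $v$ (for the second kind, the witness is $d\,\Pi\bar u$). By Lemma~\ref{rec} or Lemma~\ref{psi}, $y'[\lambda,v)y_v\;E\;y'$. So all the classes carrying this mark contain the same tree $y_v$ at $v$.

Call a set $A$ of pairs $(x,\eta)$ \emph{separating} if, for each front $\Phi$ and each choice of marks $\eta_v$ at the nodes $v\in\Phi$, the trees $x$ with $(x,\eta_v)\in A$ for all $v\in\Phi$ lie in at most $N_\Phi$ classes. By Lemma~\ref{front}, $A^1\cup A^2$ is separating.

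The sections of $A^1$ are countable. Indeed, fix $x$, $v$ and $(a,\sigma)$. Let $y,y'$ be equivalent to $x$, with the profile $(a,\sigma)$ at $v$. If $h(x[\lambda,v),y[\lambda,v))=h(x[\lambda,v),y'[\lambda,v))$, then $x\,E\,y[\lambda,v)y'_v$, so $y_v\,E_a\,y'_v$. Thus the trees $y_v$ lie in finitely many $E_a$-classes, and Lemma~\ref{rec} applies.

By Lemma~\ref{hull}, there is an invariant Borel set $B\supseteq A^1$, with countable sections, such that $B\cup A^2$ is separating. Let $K(x)$ be the set of branches $b$ such that $B_x$ contains no mark at any node of $b$. It depends only on the class of $x$. The relation $b\in K(x)$ is Borel, by the Lusin--Novikov theorem.

We claim that $K(x)$ is finite. Otherwise it contains a sequence of branches converging to some branch $b$ and leaving $b$ at strictly increasing levels. Their first nodes outside $b$ form an infinite antichain. The profile of $x$ at each of these nodes is non-recurrent, because $A^1\subseteq B$. This is impossible.

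Now put
\[
A:=B\cup\{(x,\eta)\in A^2\mid \eta\text{ follows a branch in }K(x)\}.
\]
This set is invariant, analytic and separating. Its sections are countable, by the claim and Lemmas~\ref{psi} and~\ref{count}. For each $x$, every branch $b$ has a node at which $A_x$ contains a mark. This is the definition of $K(x)$ if $b\notin K(x)$, and it follows from a factorization of $x$ along $b$ if $b\in K(x)$. By compactness, there is a front at each node of which $A_x$ contains a mark.

Consider the set of pairs $\big(x,(\Phi,(\eta_v)_{v\in\Phi})\big)$ such that $\Phi$ is a front and each $\eta_v$ is a mark at $v$ belonging to $A_x$. It satisfies the hypotheses of Lemma~\ref{crit}, with the bound $N_\Phi$. So $E$ is essentially countable.
\end{proof}

\section{Strongly ergodic actions}\label{secerg}

Recall that a measure-preserving action of $\Gamma$ on $(Y,\mu)$ is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(\gamma A_n\triangle A_n)\to0$ for all $\gamma\in\Gamma$. In this section we assume only that $\EE_3$ does not continuously embed into $E$. By Proposition~\ref{emb}(1), the maps $\Psi_{s,e}$ are available for all linked pairs.

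\begin{lem}\label{tail}
Let $b$ be a branch. There are $N\in\N$ and, for each node $v\neq\lambda$ of $b$, a $\sigma({\bf\Sigma}^1_1)$-measurable map $F_v$ from $T$ into a standard Borel space, such that
\begin{enumerate}
\item if $F_v(y)=F_v(y')$, then the class of $y'$ contains $y_v$ at $v$,
\item on any finite subset of an $E$-class, $F_v$ takes at most $N$ values as soon as $v$ is long enough.
\end{enumerate}
\end{lem}

\begin{proof}
For each value $a$ of $\delta$, fix a context $c_a$ with $\delta(c_a)=a$. By the Jankov--von Neumann theorem, we can choose, in a $\sigma({\bf\Sigma}^1_1)$-measurable way, a factorization $y=d\,\Pi\bar u$ of each tree $y$ along $b$, with a linked pair $(s,e)$. Call the shapes of $d$, $du_0$, $du_0u_1,\dots$ its \emph{cuts}, and let $k_0$ be the first one.

If $v$ is a prefix of $k_0$, put $F_v(y):=(0,y)$. Otherwise let $a:=\delta(y[k_0,v))$, and let $k'$ be the first cut strictly extending $v$. Let $\bar w$ be the sequence consisting of $y[v,k')$ and the factors after $k'$. For a context $q$, write $q\bar w$ for the sequence obtained by attaching $q$ to the first term of $\bar w$. Then $c_a\bar w\in W_e$ and $\Pi(c_a\bar w)=c_ay_v$. We put
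\[
F_v(y):=\big(1,s,e,a,\Psi_{s,e}(c_a\bar w)\big).
\]
If $F_v(y)=F_v(y')$ is of this second form, then $c_ay_v\,E_s\,c_ay'_v$, i.e., $y_v\,E_{sa}\,y'_v$. As $\delta(y'[\lambda,v))=sa$, this gives (1).

For (2), fix an element $x$ of the finite set. For each $y$ in the set, group the factors of its factorization as in (R), obtaining $k$ and $\varepsilon$. By (S1), this does not change $F_v(y)$. Let $v$ be beyond the shape of $du_0u_1$ for all these $y$. Put $p:=x[k,v)$ and $q:=y[k,v)$. Since $q$ begins with $u_1$, we have $a=e\,\delta(q)=\delta(q)$. We show that $F_v(y)$ is determined by
\[
\big(s,e,a,\varepsilon,h(p,q),\Theta(p)\big),
\]
which ranges over a fixed finite set.

The sequence $q\bar w$ is a regrouping of $(u_i)_{i\geq1}$, so it is $\varepsilon$-aligned with $px_v$. Suppose that $y'$ gives the same tuple, with $p'$, $q'$ and $\bar w'$. Then $q'\bar w'$ is $\varepsilon$-aligned with $p'x_v$. The values of $\delta$, $h$ and $\Theta$ are unchanged when $(p',q')$ is replaced by $(p,q)$. So $q\bar w'$ is in $W_e$ and is $\varepsilon$-aligned with $px_v$. By Lemma~\ref{align}, $q\bar w\simeq q\bar w'$. By (S3), $c_a\bar w\simeq c_a\bar w'$, and thus $F_v(y)=F_v(y')$.
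\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
Fix a branch $b$, and put $G_v:=F_v\circ f$. We claim that some $G_v$ has a fibre of positive measure. Suppose not. Let $K\subseteq\Gamma$ be finite and symmetric, with $1\in K$, and let $n\geq1$. Put
\[
G_{v,j}(y):=\{G_v(\gamma y)\mid\gamma\in K^j\}.
\]
By Lemma~\ref{tail}(2), we can choose $v$ so that $|G_{v,n+1}(y)|\leq N$ outside a set of measure $1/n$. For such a $y$, we have $G_{v,j-1}(y)=G_{v,j+1}(y)$ for all but at most $2N$ indices $j\in\{1,\dots,n\}$. This equality implies that $G_{v,j}(\gamma y)=G_{v,j}(y)$ for all $\gamma\in K$, because $K^{j-1}\subseteq K^j\gamma\subseteq K^{j+1}$. Hence there is one $j$ for which the last equalities hold outside a set of measure $(2N+1)/n$.

The fibres of $G_{v,j}$ are null, since $G_v(y)$ belongs to the finite set $G_{v,j}(y)$. So some measurable union $A$ of these fibres has measure $1/2$. It satisfies $\mu(\gamma A\triangle A)\leq(2N+1)/n$ for $\gamma\in K$. As $K$ and $n$ are arbitrary, this contradicts strong ergodicity, and the claim is proved.

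By Lemma~\ref{tail}(1), each branch therefore has a node $v\neq\lambda$ for which there is a tree $z^v$ such that
\[
\{y\in Y\mid\text{the class of }f(y)\text{ contains }z^v\text{ at }v\}
\]
is not null. This set is analytic and $\Gamma$-invariant, so it is conull. By compactness, there is a front consisting of such nodes. By Lemma~\ref{front}, $f$ maps a conull set into finitely many classes, and by ergodicity into one.
\end{proof}

\section{A regular equivalence relation which is not hyperfinite}

Let $D$ be a finite alphabet, and let $\mathrm{Aut}(D^*)$ be the compact group of automorphisms of the rooted tree $D^*$. The \emph{section} $g_v$ of $g$ at $v\in D^*$ is defined by $g(vw)=g(v)g_v(w)$, so that $(gx)_v=g_{x(v)}x_v$. The \emph{portrait} of $g$ labels each $v$ with the permutation of $D$ induced by $g_v$. Portraits identify $\mathrm{Aut}(D^*)$ with the space of all $D$-ary trees labelled in $\mathrm{Sym}(D)$.

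\subsection{A contracting group}

In the terminology of \cite{Nek}, the group in the next proposition is contracting. The proof uses random generators as in \cite{AR}, and the standard approximation of a contracting group by its covers (see \cite{BGH}).

\begin{prop}\label{group}
There are a finite alphabet $D$ and a finite set $\mathcal N\subseteq\mathrm{Aut}(D^*)$, containing $1$ and closed under sections and inverses, such that the group $G$ generated by $\mathcal N$ is not amenable, and each $g\in G$ satisfies $g_v\in\mathcal N$ for all but finitely many $v$.
\end{prop}

\begin{proof}
Let $n$ be large, let $S$ be the elementary abelian group of order $2^n$, and let $m$ be the power of two in $[200n,400n)$. We can find $s_1,\dots,s_m\in S$ such that
\[
\Big|\frac1m\sum_i\chi(s_i)\Big|\leq\frac1{10}\quad\text{for each non-trivial character }\chi\text{ of }S.
\]
Indeed, by Hoeffding's inequality, a random choice fails with probability at most $2^n\cdot2e^{-m/200}<1$.

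Let $F$ be the free product of $S$ and of a group $\{1,t\}$ of order two. Let $a_1,\dots,a_{2m}$ be the list consisting of $s_1,\dots,s_m$, of $m/2$ copies of $t$, and of $m/2$ copies of $1$. Put $k:=\lfloor n/\log_2(2m)\rfloor$. We take $n$ so large that $|S|\geq400$ and $0.95^k\leq1/10$. As $(2m)^k$ divides $|S|$, there is a map $\kappa:S\to\{1,\dots,2m\}^k$ whose fibres all have the same size.

Let $D:=S\times\{1,\dots,k\}$, on which $S$ acts by translation of the first coordinate. Define a homomorphism $\psi:F\to F^D\rtimes S$ by
\[
\psi(s):=s\quad(s\in S),\qquad \psi(t):=\big(a_{\kappa(s)_i}\big)_{(s,i)\in D}\in F^D .
\]
Iterating $\psi$ defines an action of $F$ on $D^*$, together with sections in $F$. Let $G$ and $\mathcal N$ be the images of $F$ and of $S\cup\{t\}$ in $\mathrm{Aut}(D^*)$. A reduced word of length $\ell\geq2$ over $S\cup\{t\}$ has at most $\lceil\ell/2\rceil<\ell$ letters $t$, so its sections at the first level have length less than $\ell$. Hence all the sufficiently deep sections of an element of $F$ are in $S\cup\{t\}$.

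Let $K_j$ be the normal subgroup of the elements of $F$ which fix level $j$ and whose sections at this level equal $1$ in $F$. These subgroups increase with $j$. Their union is the kernel of $F\to G$, because the elements of $S\cup\{t\}$ other than $1$ act non-trivially. Put $G_j:=F/K_j$. Then $\psi$ embeds $G_{j+1}$ into $G_j^D\rtimes S$.

For a symmetric probability measure $\rho$ on a countable group $H$, let $\|\rho\|_H$ be the norm of the convolution by $\rho$ on $\ell^2(H)$. By \cite{Kes}, it equals $\sup_i\rho^{*2i}(1)^{1/2i}$, and it equals $1$ if $H$ is amenable. In particular, it does not decrease when $\rho$ is pushed forward by a homomorphism. Let $\mu$ be the law of a uniformly chosen term of the list $(a_i)$, and let $\nu$ be the law of $sts$ for $s$ uniform in $S$. We prove by induction that
\[
\|\nu\|_{G_j}\leq1/10\qquad\text{and}\qquad\|\mu\|_{G_j}\leq0.95 .
\]

In $G_0=F$, the elements $sts$ generate a group whose Cayley graph is the $|S|$-regular tree. So $\|\nu\|_{G_0}=2\sqrt{|S|-1}/|S|\leq1/10$.

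Assume the first inequality for $G_j$. On $\ell^2(G_j)$, consider the orthogonal projections $P:=\frac1{|S|}\sum_{s\in S}s$ and $Q:=(1+t)/2$. As $PtP=P\nu P$, we have $\|PQ\|^2=\|PQP\|\leq0.55$. The operator $R:=\frac1m\sum_is_i$ satisfies $\|R-P\|\leq1/10$, and $\mu=(R+Q)/2$. Any two orthogonal projections satisfy $\|P+Q\|\leq1+\|PQ\|$. Therefore
\[
\|\mu\|_{G_j}\leq\tfrac12\big(0.1+1+\sqrt{0.55}\,\big)<0.95 .
\]

Assume now the second inequality for $G_j$. In $G_{j+1}$, the element $sts$ lies in $G_j^D$, and its coordinate at $(1,i)$ is $a_{\kappa(s)_i}$. So the projection on these $k$ coordinates sends $\nu$ to $\mu^{\otimes k}$. It follows that $\|\nu\|_{G_{j+1}}\leq\|\mu\|_{G_j}^k\leq1/10$, which completes the induction.

For each $i$, the probability $\mu^{*2i}(1)$ is the same in $G$ as in $G_j$ for $j$ large. Hence $\|\mu\|_G\leq0.95$, and $G$ is not amenable.
\end{proof}

\subsection{The automaton}

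\begin{proof}[Proof of Theorem~\ref{ex}]
Let $H$ be the set of the $g\in\mathrm{Aut}(D^*)$ such that $g_v\in\mathcal N$ for all but finitely many $v$. It is countable and contains $G$. It is a group, since the deep sections of a product of two of its elements are in $G$. It acts on $\mathrm{Aut}(D^*)$ by left translation, freely and preserving the Haar measure. Let $E$ be the orbit relation, viewed as a relation on portraits.

If $y=gx$, then $y_v=g_{x(v)}x_v$. As $\mathcal N$ is closed under sections, $x\,E\,y$ holds if and only if there is a finite maximal antichain of nodes $v$ such that $y_v\in\mathcal Nx_v$. A B\"uchi automaton checks this as follows. It stays in a non-accepting state until it guesses that it has reached a node of the antichain. It then guesses an element of $\mathcal N$, and the elements of $\mathcal N$ are its accepting states. In the state $g$, at a node where $x$ and $y$ are labelled $\pi$ and $\pi'$, it checks that $\pi'(i)=g(\pi(i))$ for all $i\in D$, and sends the state $g_{\pi(i)}$ to the child $i$.

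To pass to binary trees, embed $D^*$ in $\{l,r\}^*$ by a block code, and let $H$ leave the labels of the other nodes unchanged. The action is still free, continuous and measure-preserving, and its orbit relation is still accepted by a B\"uchi automaton.

A free probability-measure-preserving action of a non-amenable group is not hyperfinite \cite{JKL}. Moreover, $H$ contains $G\times G$, acting below two distinct letters. This group is non-amenable and its first $\ell^2$-Betti number vanishes, so its free probability-measure-preserving actions are not treeable \cite{Gab}. As subrelations of treeable relations are treeable \cite{JKL}, $E$ is not treeable.
\end{proof}

\section{Consequences}

We use two classical facts: $\EE_1$ is not Borel reducible to the orbit relation of a Borel action of a Polish group \cite{KL}, and $\EE_3$ is not Borel reducible to an $F_\sigma$ equivalence relation (see \cite{Gao,Kan}). Note also that a relation which is Borel reducible to a Borel relation is Borel.

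\begin{cor}
Let $E$ be a regular equivalence relation on $T_\Sigma^\om$.
\begin{enumerate}
\item If $E$ is Borel reducible to an $F_\sigma$ equivalence relation, then $E$ is essentially countable if and only if $\EE_1$ does not continuously embed into $E$.
\item If $E$ is Borel, and is Borel reducible to the orbit relation of a Borel action of a Polish group, then $E$ is essentially countable if and only if $\EE_3$ does not continuously embed into $E$.
\item $E$ is not Borel bireducible with $\EE_2$, or with a universal countable, universal treeable countable, or universal $K_\sigma$ Borel equivalence relation.
\end{enumerate}
\end{cor}

\begin{proof}
Items (1) and (2) follow from Theorem~\ref{main}. The relation $\EE_2$ is $F_\sigma$ and induced by a Polish group, but it is not essentially countable \cite{Kan}. So it is excluded by Theorem~\ref{main}. Each of the other three relations is Borel reducible to an $F_\sigma$ relation, and the free part of the Bernoulli shift of the free group on two generators is Borel reducible to each of them. This shift is strongly ergodic and its orbits are null, so Theorem~\ref{erg} excludes them.
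\end{proof}

\begin{Rem}
Neither obstruction can be omitted from Theorem~\ref{main}. Regard the subtree at $l^nr$ as the $n$-th coordinate of a tree. The relation ``almost all coordinates are equal'' is regular and bireducible with $\EE_1$. The relation ``each pair of corresponding coordinates differs at finitely many nodes'' is regular and bireducible with $\EE_3$. By the two facts above, neither contains the other.
\end{Rem}

\begin{Rem}
The hypothesis on $\EE_3$ cannot be omitted from Theorem~\ref{erg}. For a tree $x$ labelled in $\{l,r\}$, let $S(x)$ be the countable set of the branches which eventually follow the directions given by the labels. The relation $S(x)=S(y)$ is regular and Borel. Given an enumeration of a countable dense set of branches, label each node with the direction taken by the first enumerated branch through it. Then $S(x)$ is the given set. Now code the elements of $\Cant$ by the branches in $\{lr,rl\}^\om$, and add the eventually constant branches to get a dense set. This reduces the equality $=^+$ of countable subsets of $\Cant$, and hence every countable Borel equivalence relation, to a regular one.
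\end{Rem}

\section{Concluding remarks}

We have shown that $\EE_1$ and $\EE_3$ form a basis for the regular Borel equivalence relations that are not essentially countable. The essentially countable ones are never universal, but they can be non-amenable.

The proof of Theorem~\ref{main} reduces essential countability to two tests for each of finitely many linked pairs: the smoothness of $\sim$, and the countability of its index in $\approx$. We do not know whether these tests are decidable. Our arguments also use the fact that $E$ is Borel, and they say nothing about the other regular equivalence relations.

Two further questions seem natural. Is every regular Borel equivalence relation which does not contain $\EE_1$ Borel reducible to $=^+$? And are there infinitely many non-smooth countable regular Borel equivalence relations up to Borel bireducibility?

\end{document}
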